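\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title{Unique factorization in noncommutative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Samuel conjectured, and Grothendieck proved, that a local complete intersection is factorial as soon as it is factorial in codimension three. We prove a noncommutative version of this theorem. It concerns factor rings of Artin-Schelter regular algebras by centralizing regular sequences. If such a ring is a prime maximal order and is regular in codimension three, then each of its reflexive ideals is generated by a normal element. No polynomial identity is required, and the ring may have zero divisors. The ambient algebra can be a skew polynomial ring, a graded enveloping algebra, a regular graded Clifford algebra or a Sklyanin algebra of any dimension. For an arbitrary Auslander regular Cohen-Macaulay ambient algebra, we reduce the problem to a statement about that algebra alone.
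\end{abstract}

\maketitle

\section{Introduction}
In 1959 M.~Auslander and D.~Buchsbaum proved that regular local rings are factorial \cite{AB}. Singular rings usually are not, the first example being the three-dimensional cone $xy=zw$. P.~Samuel conjectured that for complete intersections every failure of unique factorization is already visible in codimension three. A.~Grothendieck confirmed this as an application of his Lefschetz theory.

\begin{thm2}[{\cite[Expos\'e XI, Corollaire 3.14]{SGA2}}]
A noetherian local complete intersection is factorial if its localizations at all primes of height at most three are factorial.
\end{thm2}

Both sides of this statement have established noncommutative counterparts. Unique factorization for noetherian rings was developed by Chatters and Jordan \cite{Ch,CJ}, with normal elements in the role of the factors. We call a prime noetherian maximal order \textit{factorial} if each of its reflexive ideals is generated by a normal element. The role of regular local rings is played by Artin-Schelter regular algebras. Those which are noetherian, Auslander regular and Cohen-Macaulay will simply be called \textit{regular}. They are domains by Levasseur \cite{Le} and maximal orders by Stafford \cite{St}. Their factor rings by regular sequences were studied as complete intersections by Kirkman, Kuzmanovich and Zhang \cite{KKZ}. Examples include the quadrics of Smith and Van den Bergh \cite{SV} and the Calabi-Yau hypersurfaces of Kanazawa \cite{Ka}.

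It is therefore natural to ask whether Samuel's conjecture holds for these rings. To our knowledge this has been open even for hypersurfaces. The closest work we know is that of Braun and Hajarnavis \cite{BH1,BH2}, who show that the center of a smooth PI algebra with trivial $K_0$ has a class group of finite exponent. That result requires finite global dimension, which a complete intersection rarely has.

Grothendieck's argument (see also \cite{CL}) localizes at a prime, extends a line bundle from the punctured spectrum to the ambient regular ring, and uses that reflexive modules of rank one are free there. Each step meets an obstacle in our setting. Localization at a prime is generally impossible. A two-sided ideal can at best be extended as a one-sided module. Finally, noncommutative regular algebras have many reflexive modules of rank one which are not free, already in dimension three \cite{DV}.

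We deal with these points by carrying the endomorphism ring along. We call a reflexive module \textit{admissible} if its first two self-extension groups vanish in codimension three and its endomorphism ring has the Hilbert series and the Gorenstein properties of the base ring (Definition \ref{defadm}). Admissible modules can be lifted from a hypersurface, which gives the following Lefschetz theorem.

\begin{thm2}[Theorem \ref{thmlef}]
Let $S$ be a noetherian connected graded algebra which is Auslander-Gorenstein and Cohen-Macaulay, and let $R$ be a complete intersection in $S$. If all admissible $S$-modules are free, then so are all admissible $R$-modules.
\end{thm2}

Over a regular algebra, the Hilbert series of the endomorphism ring forces a second Chern number of the module to vanish. We show that admissible modules are then free for a large class of regular algebras, which we call \textit{accessible} (Definition \ref{defacc}). It contains all the ambient algebras named in the abstract. The main result follows.

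\begin{thm2}[Theorem \ref{thmmain}]
Let $R$ be a complete intersection in an accessible regular algebra, and assume that $R$ is a prime maximal order. Then $R$ is factorial under either of the following conditions:
\begin{itemize}
\item[(1)] $R$ is regular in codimension three.
\item[(2)] Every graded reflexive ideal of $R$ is projective in codimension three.
\end{itemize}
\end{thm2}

Theorem \ref{thmbim} is a version for bimodules which assumes neither primeness nor maximality. It corresponds to the parafactoriality of complete intersections of dimension at least four. For algebras finite over their centers, Theorem \ref{thmpi} restates the main result in terms of central localizations and bounds the exponent of the class group of the center.

Two restrictions remain. We only treat equations which are central modulo their predecessors, whereas \cite{KKZ} also allows normal ones. Moreover, we do not know whether admissible modules are free over every regular algebra. By Theorem \ref{thmlef}, this is all that would be needed to drop the word ``accessible''.

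\section{Preliminaries}
The base field $k$ is arbitrary. Modules are graded right modules unless stated otherwise, and \textit{finite} means finitely generated and graded. We set $M(j)_n=M_{n+j}$. The symbols $\Hom$ and $\Ext$ denote the graded versions, summed over all degrees, and $M^\ast=\Hom_R(M,R)$. The kernel of a central element $f$ on $M$ is written $M[f]$. This section collects the dimension estimates used throughout and defines the terms in the main theorem.

\begin{de}
Let $V\neq0$ be a graded vector space which is locally finite and bounded below, with Hilbert series $H_V(t)$. Put
\[
\partial V=\inf\{s\geq 0\mid H_V(t)=O((1-t)^{-s})\text{ as }t\to1^-\},
\]
and put $\partial 0=-\infty$.
\end{de}

For a finite module over a noetherian connected graded algebra, $\partial$ is the Gelfand-Kirillov dimension. For a graded subspace $V'\subseteq V$ we have $\partial V=\max(\partial V',\partial(V/V'))$. If $f$ is an operator of positive degree on $V$, then
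\begin{equation}\label{eqcut}
\partial V\leq\partial(V/fV)+1,\quad\text{with equality if $f$ is injective.}
\end{equation}

\begin{de}
Let $R$ be a noetherian connected graded algebra with $r=\partial R<\infty$, and let $j(M)=\inf\{q\mid\Ext^q_R(M,R)\neq0\}$. For brevity we call $R$ \textit{Gorenstein} of dimension $r$ if it is Auslander-Gorenstein and Cohen-Macaulay. This means that on both sides $R$ has finite injective dimension, that $j(N)\geq q$ for all finite $M$ and all submodules $N\subseteq\Ext^q_R(M,R)$, and that $j(M)+\partial M=r$ for all finite $M\neq0$. We call $R$ \textit{regular} if in addition it has finite global dimension.
\end{de}

\begin{prop}\label{propfacts}
The following facts are known.
\begin{itemize}
\item[(a)] \cite[Lemma 8.2]{ATV1}, \cite[Section 3 and Theorem 5.10]{Le}. Let $S$ be connected graded and locally finite, and let $z$ be a homogeneous regular normal element of positive degree. Then $S$ is Gorenstein if and only if $S/(z)$ is. If $S/(z)$ is regular, then so is $S$.
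\item[(b)] \cite[Theorem 4.8]{Le}. Regular algebras are domains.
\item[(c)] \cite{ATV1,ATV2}, \cite[Section 6]{Le}. Artin-Schelter regular algebras of dimension at most three which are generated in degree one are regular.
\item[(d)] \cite[Theorem 1.1]{SZ}. Noetherian connected graded PI algebras of finite global dimension are regular.
\end{itemize}
\end{prop}

\begin{lemma}\label{lemdim}
Let $R$ be Gorenstein of dimension $r$, and let all modules be finite.
\begin{itemize}
\item[(a)] $\partial\Ext^q_R(X,R)\leq\min(r-q,\partial X)$. Nonzero submodules of free modules have dimension $r$.
\item[(b)] Both $\partial\Ext^i_R(X,Y)$ and $\partial\Tor_i^R(X,Y)$ are at most $\min(\partial X,\partial Y)$.
\item[(c)] The kernel and cokernel of $X\to X^{\ast\ast}$ have dimension at most $r-1$ and $r-2$, respectively.
\item[(d)] Dual modules are reflexive. A reflexive module $M$ fits into an exact sequence $0\to M\to F\to F'$ with $F,F'$ finite free. It satisfies $\partial\Ext^q_R(M,R)\leq r-q-2$ for $q\geq1$, and
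\[
\Hom_R(T,M)=\Ext^1_R(T,M)=0\quad\text{whenever }\partial T\leq r-2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. In (b), a finite type free resolution of one argument exhibits the group as a subquotient of a finite sum of shifts of the other. This gives every bound except $\partial\Ext^i_R(X,Y)\leq\partial X$. For that one, use (a) and the duality $\RHom_R(X,Y)\cong\RHom_{R^{\mathrm{op}}}(Y^\vee,X^\vee)$, where $(-)^\vee=\RHom_R(-,R)$.

The kernel and cokernel in (c) are $\Ext^1(X',R)$ and $\Ext^2(X',R)$ for a transpose $X'$ of $X$, so (a) applies. The map $X^\ast\to X^{\ast\ast\ast}$ is split injective, and its cokernel vanishes by (a) and (c). Dualizing a presentation of $M^\ast$ gives the sequence in (d), and the remaining claims follow from it.
\end{proof}

\begin{de}
A \textit{complete intersection} in a Gorenstein algebra $S$ is a factor ring $R=S/(f_1,\dots,f_c)$, where each $f_i$ is homogeneous of positive degree and is central and regular modulo $(f_1,\dots,f_{i-1})$. It is Gorenstein by Proposition \ref{propfacts}(a).
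\end{de}

\begin{de}\label{defacc}
A locally finite connected graded algebra is \textit{flagged} if it has a regular normalizing sequence of homogeneous elements of positive degree whose factor ring is the base field or is as in Proposition \ref{propfacts}(c). Flagged algebras are regular, and they remain flagged after extension of the base field.

A regular algebra $A$ is \textit{accessible} if there are a Dedekind domain $C$, a graded $C$-algebra $\cA=C\oplus\cA_1\oplus\cA_2\oplus\cdots$ with finitely generated projective components, and nonzero primes $\mathfrak p,\mathfrak q$ of $C$ such that $\cA/\mathfrak p\cA\cong A$ and $\cA/\mathfrak q\cA$ is flagged.
\end{de}

\begin{de}\label{defcodim}
Let $R$ be Gorenstein of dimension $r$.
\begin{itemize}
\item $R$ is \textit{regular in codimension three} if there is an $n\geq1$ such that $\partial\Ext^n_R(X,Y)\leq r-4$ for all finite $X$ and $Y$.
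\item A finite module $M$ is \textit{projective in codimension three} if $\partial\Ext^i_R(M,Y)\leq r-4$ for all $i\geq1$ and all finite $Y$.
\end{itemize}
\end{de}

Suppose that $R$ is a finite module over a graded central subdomain $Z$. Then these $\Ext$ groups are finite $Z$-modules and their formation commutes with localization. Hence the first condition holds if $R_{\mathfrak p}$ has finite global dimension for all primes $\mathfrak p$ of $Z$ of height at most three: take $n$ larger than the injective dimension of $R$. Likewise, the second holds if $M_{\mathfrak p}$ is projective for all these $\mathfrak p$.

\begin{conv}\label{conv}
We will consider an $\mathbb N$-graded ring $S$ with a homogeneous regular normal element $f$ of degree $e$ in two situations:
\begin{itemize}
\item[(I)] $S$ is connected graded and locally finite over a field, and $e>0$.
\item[(II)] $S_0$ is a central discrete valuation ring, each $S_n$ is finitely generated over $S_0$, and $f$ is a uniformizer of $S_0$.
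\end{itemize}
In both cases Nakayama's lemma is available degree by degree. If $S/(f)$ is noetherian, then the $f$-adic associated graded ring is noetherian, and therefore $S$ is graded noetherian.
\end{conv}

\section{Examples}
The first example describes the range of ambient algebras covered by the main theorem. The second verifies its remaining hypotheses for a family of hypersurfaces, and shows that they do not exclude zero divisors.

\begin{ex}
Constant families show that flagged algebras are accessible. Among them are the skew polynomial rings, the enveloping algebras of finite dimensional positively graded Lie algebras, and the homogenized enveloping algebras of arbitrary finite dimensional Lie algebras.

Let $\operatorname{char}k\neq2$ and let $M_1,\dots,M_n$ be symmetric $n\times n$ matrices. The graded Clifford algebra has generators $x_i$ of degree one, central generators $y_l$ of degree two, and relations $x_ix_j+x_jx_i=\sum_l(M_l)_{ij}y_l$. It is always free of rank $2^n$ over $k[y_1,\dots,y_n]$. The line joining $(M_l)$ to the tuple of diagonal matrix units thus gives a flat family over $k[s]$, one fiber of which is a skew polynomial ring. So every graded Clifford algebra of finite global dimension is accessible.

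The complex Sklyanin algebras $Q_{n,1}(E,\tau)$ are regular with Hilbert series $(1-t)^{-n}$ by \cite{TV}. Their relations depend algebraically on $\tau\in E$, and $Q_{n,1}(E,0)$ is a polynomial ring \cite[Section 3.3 and Proposition 5.1]{CKS}. Taking for $C$ the coordinate ring of an affine open subset of $E$ which contains $0$ and $\tau$, we see that they are all accessible.
\end{ex}

\begin{ex}\label{exfermat}
Let $k$ be algebraically closed, let $n\geq4$, and let $m\geq2$ be invertible in $k$. Consider the skew polynomial ring with relations $x_jx_i=q_{ij}x_ix_j$ for $0\leq i<j\leq n$, where $q_{ij}^m=1$. The elements $y_i=x_i^m$ are central. Let $R$ be the factor ring by $y_0+\dots+y_n$. This includes the quantum Fermat quintics of \cite{Ka}. If all $q_{ij}$ equal the same primitive $m$-th root of unity, then $(x_0+\dots+x_n)^m=0$ in $R$.

The algebra $R$ is free over the polynomial ring $C=k[y_0,\dots,y_n]/(\sum y_i)$. Let $\mathfrak p$ be a prime of $C$ of height at most three. Those $x_i$ for which $y_i\in\mathfrak p$ form a regular normalizing sequence in the radical of $R_{\mathfrak p}$. The factor ring is a twisted group algebra of a power of $\ZZ/m$ over a regular local ring. Hence $R_{\mathfrak p}$ has finite global dimension, and $R$ is regular in codimension three.

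If $\mathfrak p=0$ or $\mathfrak p=(y_i)$, this twisted group algebra is semisimple. The remaining $y_j$ are pairwise non-associate primes of $C/\mathfrak p$, so its center is a field by Kummer theory, and it is simple. Thus $R$ is prime, and the order $R_{(y_i)}$ is maximal because its radical is invertible with simple factor ring. At all other primes of height one, $R_{\mathfrak p}$ is separable and hence maximal. By \cite[Theorem 1.5]{AG}, $R$ is a maximal order. Theorem \ref{thmmain} will show that it is factorial.
\end{ex}

\section{Lifting modules from a hypersurface}
In this section $R$ is Gorenstein of dimension $r$. We assume that $R=S/(f)$, where $(S,f)$ is as in Convention \ref{conv} and $f$ is central. In case (II) we also assume that $S_0$ is complete.

An $R$-module is called \textit{small} if all its finite submodules have dimension at most $r-4$. An $S$-module is called small if each of its finite submodules has a finite filtration by small $R$-modules. For $\Lambda\in\{R,S\}$, let $\cU(\Lambda)$ be the quotient of the category of graded $\Lambda$-modules by the small ones. It replaces the open set on which one would work in the commutative case. We write $\pi$ for the quotient functor and $\omega$ for its right adjoint.

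By \cite{Ga}, the injective objects of $\cU(\Lambda)$ are the $\pi I$, where $I$ is an injective module without nonzero small submodules, and for these $\omega\pi I=I$. The objects of $\cU(S)$ killed by $f$ form the category $\cU(R)$. We put
\[
\Ext^i_{\cU}(M,M)=\bigoplus_{j\in\ZZ}\Ext^i_{\cU(R)}(\pi M,\pi M(j)).
\]
Our plan is to show that these groups vanish for admissible $M$ and $i=1,2$, to deform $\pi M$ inside $\cU(S)$, and to recover a finite $S$-module from the deformation.

\begin{lemma}\label{lemsat}
Let $M$ be a finite reflexive $R$-module. For both choices of $\Lambda$ we have $\omega\pi M=M$, and $\mathrm R^1\omega(\pi M)$ is a finite module.
\end{lemma}
\begin{proof}
For a finite small $R$-module $T$ we have $\Ext^i_R(T,R)=0$ when $i\leq3$. Change of rings and induction along a filtration give $\Ext^i_\Lambda(T,R)=0$ for $i\leq3$ and all finite small $\Lambda$-modules $T$.

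Let $I^\bullet$ be a minimal injective resolution of $R$ over $\Lambda$. Suppose that $I^i$ is the first term with a nonzero small submodule. Since the cycles are essential in $I^i$, they contain a nonzero finite small module $T$, and then $\Ext^i_\Lambda(T,R)\neq0$. So $i\geq4$. Consequently $\omega\pi R=R$ and $\mathrm R^1\omega(\pi R)=0$.

Now take $0\to M\to F\to F'$ as in Lemma \ref{lemdim}(d). Left exactness gives $\omega\pi M=M$. Furthermore, $\mathrm R^1\omega(\pi M)$ is a quotient of $\omega\pi(F/M)\subseteq F'$.
\end{proof}

\begin{de}\label{defadm}
A finite module $M$ over a Gorenstein algebra $R$ of dimension $r$ is \textit{admissible} if
\begin{itemize}
\item[(A 1)] $M$ is reflexive,
\item[(A 2)] $B=\End_R(M)$ is Gorenstein, $H_B=H_R$, and $M$ is a finite left $B$-module,
\item[(A 3)] $\partial\Ext^i_R(M,M)\leq r-4$ for $i=1,2$.
\end{itemize}
\end{de}

Since $B$ is connected, a free admissible module is a shift of $R$.

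\begin{prop}\label{propvan}
If $M$ is admissible, then $\Ext^1_\cU(M,M)=\Ext^2_\cU(M,M)=0$.
\end{prop}
\begin{proof}
Apply $\omega$ to an injective resolution of $\pi M$ in $\cU(R)$. The result is a complex $I^\bullet$ of injective modules without nonzero small submodules. It has $H^0(I^\bullet)=M$, and its other cohomology modules are small. The complex of right $B$-modules $C^\bullet=\Hom_R(M,I^\bullet)$ computes $\Ext^\bullet_\cU(M,M)$, and $H^0(C^\bullet)=B$.

The algebra $B$ has dimension $r$. Consider the spectral sequence
\[
\Ext^p_R(M,H^q(I^\bullet))\Longrightarrow H^{p+q}(C^\bullet).
\]
By Lemma \ref{lemdim}(b), the terms with $q>0$ are direct limits of $B$-modules with $\partial\leq r-4$. Together with (A 3), this shows that $H^1(C^\bullet)$ and $H^2(C^\bullet)$ are small $B$-modules.

Suppose they are not both zero. Let $i\in\{1,2\}$ be minimal with $H^i(C^\bullet)\neq0$, and choose a nonzero finite submodule $T\subseteq H^i(C^\bullet)$. By (A 2) and Lemma \ref{lemdim}(b), each $\Tor^B_p(T,M)$ is a small $R$-module. Therefore
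\[
\Ext^p_B(T,C^q)\cong\Hom_R(\Tor_p^B(T,M),I^q)=0
\]
for all $p$ and $q$. It follows that the spectral sequence with $E_2^{p,q}=\Ext^p_B(T,H^q(C^\bullet))$ converges to zero. The term $E_2^{0,i}$ is nonzero and receives no differentials. By the choice of $i$, the only differential which can leave it lands in a subquotient of $\Ext^{i+1}_B(T,B)$. This group vanishes because $j(T)\geq4$, and we have a contradiction.
\end{proof}

That liftings are obstructed by $\Ext^2$ is classical for modules \cite{ADS} and is known for abelian categories \cite{Lo}. We give a direct argument. The passage from the formal deformation to a finite module adapts the Mittag-Leffler argument of Grothendieck's Lefschetz theory \cite{SGA2}.

\begin{prop}\label{proplift}
Let $M$ be an admissible $R$-module. Then there are a finite $S$-module $L$ with $L[f]=0$ and an embedding $L/Lf\hookrightarrow M$ with small cokernel, such that every homogeneous endomorphism of $M$ restricts to $L/Lf$ and lifts to $L$.
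\end{prop}
\begin{proof}
\textit{Step 1: The formal deformation.} We construct a chain $0=X_0\subseteq X_1\subseteq X_2\subseteq\cdots$ in $\cU(S)$ with
\[
X_1=\pi M,\qquad X_n[f]=X_1,\qquad fX_n=X_{n-1}\qquad(n\geq1).
\]
Suppose that $X_1,\dots,X_n$ have been found. Induction on $i$ gives $X_n[f^i]=X_i$ for $i\leq n$. Hence $f^{n-1}$ identifies $Y=(X_n/fX_n)(e)$ with $X_1(ne)$.

Let $E^\bullet$ be an injective resolution of $X_n$ in $\cU(S)$. Since $f$ is regular, the sequence
\[
0\longrightarrow E^\bullet[f]\longrightarrow E^\bullet\overset{f}{\longrightarrow}E^\bullet(e)\longrightarrow0
\]
is exact. So $E^\bullet[f]$ is a complex of injectives of $\cU(R)$ with $H^0=X_1$ and $H^1=Y$. Every morphism from $Y$ to $E^q$ lands in $E^q[f]$. The hypercohomology spectral sequence thus gives an exact sequence
\[
\Ext^1_{\cU(S)}(Y,X_n)\longrightarrow\Hom_{\cU(R)}(Y,Y)\longrightarrow\Ext^2_{\cU(R)}(Y,X_1).
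\]
The last group is zero by Proposition \ref{propvan}. Up to sign, the first map sends an extension $0\to X_n\to X'\to Y\to0$ to the connecting morphism $Y\to(X_n/fX_n)(e)$ for multiplication by $f$. Choose $X'=X_{n+1}$ so that this morphism is the identity. The snake lemma gives $X_{n+1}[f]=X_1$ and $fX_{n+1}=X_n$.

\textit{Step 2: A divisible module.} Put $W=\bigcup_n\omega X_n$. Then $W[f]=M$ by Lemma \ref{lemsat}. The sequences $0\to X_1\to X_{n+1}\to X_n(e)\to0$ yield compatible connecting maps, and hence an embedding
\[
(W/Wf)(e)\hookrightarrow\mathrm R^1\omega(\pi M).
\]
By Lemma \ref{lemsat}, $W/Wf$ is finite. So $W=\omega X_m+Wf$ for some $m$. As $f^m$ kills $\omega X_m$, the module $W'=Wf^m$ satisfies $W'f=W'$. Let $M'=M\cap W'$. It contains $(\omega X_{m+1})f^m$, and $f^mX_{m+1}=X_1$. Therefore $M/M'$ is small.

\textit{Step 3: The module $L$.} Let $L_j$ be the set of sequences $(w_0,w_1,\dots)$ with
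\[
w_n\in W_{j-ne},\qquad w_0f=0,\qquad w_{n+1}f=w_n,
\]
and let $L=\bigoplus_jL_j$. All entries of such a sequence lie in $W'$. Since $W'f=W'$, taking the first entry is a surjection $L\to M'$. Multiplication by $f$ sends $(w_0,w_1,\dots)$ to $(0,w_0,w_1,\dots)$. It follows that
\[
L[f]=0,\qquad L/Lf\cong M',\qquad\bigcap_nLf^n=0.
\]
In case (I), the last two properties show that $L$ is bounded below. In case (II), they show that each $L_j$ is finitely generated over the complete ring $S_0$. In both cases, lifts of generators of $M'$ generate $L$.

\textit{Step 4: Endomorphisms.} Any extension $0\to X_1(j)\to Z\to\pi L\to0$ in $\cU(S)$ stays exact modulo $f$, because $L[f]=0$. The reduced sequence is an extension of $X_1$ by $X_1(j)$ in $\cU(R)$, and it splits by Proposition \ref{propvan}. Composing a retraction with $Z\to Z/fZ$ splits the original extension.

Let $\theta$ be a homogeneous endomorphism of $M$. By what we just showed, the composite of $\pi L\to X_1$ with $\theta$ lifts successively along the epimorphisms $f\colon X_{n+1}\to X_n(e)$. By adjunction we get homogeneous maps $\theta_n\colon L\to\omega X_{n+1}$ with $f\theta_{n+1}=\theta_n$. The map $(\theta_0,\theta_1,\dots)\colon L\to L$ is the required lift.
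\end{proof}

\begin{prop}\label{propstep}
Assume case (I), and let $M$ be an admissible $R$-module. Then there is an admissible $S$-module $N$ such that $N/Nf$ embeds in $M$ with small cokernel.
\end{prop}
\begin{proof}
The algebra $S$ is Gorenstein of dimension $r+1$. Take $L$ from Proposition \ref{proplift} and put $N=L^{\ast\ast}$, so that (A 1) holds. Write $M'=L/Lf$ and $\bar N=N/Nf$. Lemma \ref{lemdim}(d) shows that $N[f]=0$ and that $\bar N$ embeds in a free $R$-module.

Let $K$ and $C$ be the kernel and cokernel of $L\to N$, so that $\partial K\leq r$ and $\partial C\leq r-1$. The module $K/Kf$ embeds in $M'$, and it has dimension at most $r-1$ by \eqref{eqcut}. Hence it is zero, and $K=0$. The snake lemma now gives
\[
0\longrightarrow C[f](-e)\longrightarrow M'\longrightarrow\bar N\longrightarrow C/Cf\longrightarrow0.
\]
Again $C[f]=0$ for reasons of dimension, so $\partial(C/Cf)\leq r-2$. By Lemma \ref{lemdim}(d), the inclusion $M'\subseteq M$ extends to $\bar N$. The kernel of the extension embeds both in $C/Cf$ and in a free module, so it vanishes. Thus $M'\subseteq\bar N\subseteq M$, and $T=M/\bar N$ is small.

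For every $i$ there is an injection
\begin{equation}\label{eqinj}
\Ext^i_S(N,N)/f\Ext^i_S(N,N)\hookrightarrow\Ext^i_S(N,\bar N)\cong\Ext^i_R(\bar N,\bar N).
\end{equation}
By Lemma \ref{lemdim}(b), all $\Ext$ groups between $T$ and a finite module have $\partial\leq r-4$. So (A 3) for $M$ gives $\partial\Ext^i_R(\bar N,\bar N)\leq r-4$ for $i=1,2$. Now \eqref{eqcut} and \eqref{eqinj} give (A 3) for $N$.

Let $B'=\End_S(N)$, in which $f$ is central and regular. Endomorphisms of $\bar N$ extend uniquely to $M$. Thus \eqref{eqinj} for $i=0$ gives an injective ring homomorphism $B'/(f)\to B=\End_R(M)$. It is also surjective: an endomorphism of $M$ lifts to $L$ and hence to $N$, and endomorphisms of $M$ are determined by their restrictions to $M'$. It follows that $H_{B'}=H_B/(1-t^e)=H_S$, and $B'$ is Gorenstein by Proposition \ref{propfacts}(a). Finally, $\bar N$ is a submodule of the noetherian left $B$-module $M$, so $N$ is finite over $B'$. This proves (A 2).
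\end{proof}

\begin{thm}\label{thmlef}
Let $R$ be a complete intersection in a Gorenstein algebra $S$. If all admissible $S$-modules are free, then so are all admissible $R$-modules.
\end{thm}
\begin{proof}
By induction we may assume that $R=S/(f)$. Let $M$ be admissible and take $N$ from Proposition \ref{propstep}. Then $\bar N$ is a free submodule of $M$ with small cokernel. By Lemma \ref{lemdim}(d), the cokernel is a direct summand of $M$, and so it is zero.
\end{proof}

\section{Admissible modules over the ambient algebra}
In this section $A$ is regular of dimension $d$. We first show that an admissible $A$-module cannot be distinguished from a shift of $A$ by its Hilbert series in codimension two. Afterwards we prove that it is free if $A$ is accessible.

For a finite module $M$, the quotient $q_M(t)=H_M(t)/H_A(t)$ lies in $\ZZ[t^{\pm1}]$, and $q_M(1)$ is the rank of $M$. The rational function $H_A$ has a pole of order $d$ at $t=1$. Hence for $M\neq0$,
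\begin{equation}\label{eqmult}
q_M(t)=(1-t)^{d-\partial M}g(t)\quad\text{with }g(1)>0.
\end{equation}

\begin{de}
A finite module $M$ is \textit{normalized} if $q_M\equiv1$ modulo $(1-t)^2$. In this case we define the integer $c(M)$ by
\[
q_M(t)\equiv1-c(M)(1-t)^2\pmod{(1-t)^3}.
\]
We say that $A$ has \textit{property} (L) if every normalized reflexive module $M$ with $c(M)\leq0$ is isomorphic to $A$.
\end{de}

Every module of rank one has a unique normalized shift. For normalized $M$,
\begin{equation}\label{eqc}
q_M(t)q_M(t^{-1})\equiv1-2c(M)(1-t)^2\pmod{(1-t)^3}.
\end{equation}

\begin{lemma}\label{lemc}
An admissible $A$-module $N$ has rank one, and its normalized shift has $c=0$.
\end{lemma}
\begin{proof}
A finite free resolution of $N$ gives
\[
q_N(t)q_N(t^{-1})H_A(t)=\sum_i(-1)^iH_{\Ext^i_A(N,N)}(t).
\]
The term for $i=0$ equals $H_A$ by (A 2). For $i\geq1$, the group $\Ext^i_A(N,N)$ is filtered by subquotients of the $\Tor^A_{q-i}(N,\Ext^q_A(N,A))$ with $q\geq i$. These have $\partial\leq d-3$ by Lemma \ref{lemdim}. Hence $q_N(t)q_N(t^{-1})\equiv1$ modulo $(1-t)^3$. So $N$ has rank one, and \eqref{eqc} applies.
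\end{proof}

For three-dimensional algebras generated in degree one, the next lemma is contained in \cite{DV}.

\begin{lemma}\label{lemthree}
If $A$ has global dimension at most three, then it has property (L).
\end{lemma}
\begin{proof}
Let $M$ be normalized and reflexive. It has a minimal resolution $0\to F_1\to F_0\to M\to0$. Let $a$ be the lowest degree of $M$, and let $F_i^{\leq n}$ be the summand of $F_i$ generated in degrees at most $n$. For $n\geq a$, the module $F_0^{\leq n}/F_1^{\leq n}$ maps nontrivially to the torsion-free module $M$. Its rank $\rho_n$ is therefore at least one, and $\rho_n=1$ for large $n$. Thus
\[
q_M(t)=(1-t)\sum_{n\geq a}\rho_nt^n=t^a\bigl(1+(1-t)s(t)\bigr)
\]
for a polynomial $s(t)=\sum_{n\geq0}s_nt^n$ with all $s_n\geq0$. Equation \eqref{eqc} gives
\[
2c(M)=s(1)^2+\sum_n(2n+1)s_n.
\]
If $c(M)\leq0$, then $s=0$ and $a=0$. So $H_M=H_A$, and a nonzero element of $M_0$ generates $M$ freely.
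\end{proof}

\begin{lemma}\label{lemhyp}
Let $(S,f)$ be as in Convention \ref{conv}, and assume that $D=S/(f)$ is regular with property (L). Let $I$ be a finite $S$-module on which $f$ acts injectively. Suppose that $\bar I=I/If$ embeds in a free $D$-module, is normalized, and has $c(\bar I)\leq0$. Then $I^\ast\cong S$.
\end{lemma}
\begin{proof}
Let $\delta=\partial D$ and $T=\bar I^{\ast\ast}/\bar I$. Since $\partial T\leq\delta-2$, equation \eqref{eqmult} gives $q_T\equiv\mu(1-t)^2$ modulo $(1-t)^3$ for some $\mu\geq0$. So $\bar I^{\ast\ast}$ is normalized, and $c(\bar I^{\ast\ast})=c(\bar I)-\mu\leq0$. Property (L) gives $\bar I^{\ast\ast}\cong D$. This forces $\mu=0$, that is, $\partial T\leq\delta-3$. Consequently
\[
\Hom_S(I,D)\cong\bar I^\ast\cong D\quad\text{and}\quad\Ext^1_S(I,D)\cong\Ext^1_D(\bar I,D)\cong\Ext^2_D(T,D)=0.
\]
Apply $\Hom_S(I,-)$ to $0\to S(-e)\to S\to D\to0$. We see that $f$ acts surjectively on $\Ext^1_S(I,S)$, which therefore vanishes by Nakayama's lemma. Then $I^\ast/fI^\ast\cong D$. So $I^\ast$ is generated by one element of degree zero, and it is torsion-free over the domain $S$.
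\end{proof}

\begin{prop}\label{propflag}
Flagged algebras have property (L).
\end{prop}
\begin{proof}
We induct on the length of the normalizing sequence, starting from Lemma \ref{lemthree}. Let $f$ be the first element of the sequence in the flagged algebra $S$, and let $I$ be normalized and reflexive with $c(I)\leq0$. By Lemma \ref{lemdim}(d), $I/If$ embeds in a free $S/(f)$-module. Moreover $q_{I/If}=q_I$. Lemma \ref{lemhyp} gives $I\cong I^{\ast\ast}\cong S$.
\end{proof}

\begin{prop}\label{propacc}
If $A$ is accessible, then every admissible $A$-module is free.
\end{prop}
\begin{proof}
Let $N$ be admissible. By Lemma \ref{lemc} we may assume that $q_N\equiv1$ modulo $(1-t)^3$. Take $C$, $\cA$, $\mathfrak p$ and $\mathfrak q$ as in Definition \ref{defacc}. Let $O$ be the completion of $C$ at $\mathfrak p$, with uniformizer $f$ and fraction field $K$, and put $S=\cA\otimes_CO$.

Proposition \ref{proplift} gives a finite $S$-module $L$ with $L[f]=0$ and $L/Lf=N'\subseteq N$, where $\partial(N/N')\leq d-4$. In particular $q_{N'}\equiv1$ modulo $(1-t)^3$. Since $N'$ is torsion-free over the domain $A$, the module $L_K=L\otimes_OK$ is torsion-free over the graded noetherian domain $\cA\otimes_CK$. It therefore embeds in $F\otimes_CK$ for a finite free $\cA$-module $F$. Its Hilbert series is $H_{N'}$.

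Next we specialize $L_K$ to the flagged fiber. Its generators lie in $F\otimes_CK'$ for a subfield $K'\subseteq K$ which is finitely generated over the fraction field of $C$. They generate a submodule $I'\subseteq F\otimes_CK'$ with $I'\otimes_{K'}K=L_K$. Extend the $\mathfrak q$-adic valuation to a discrete valuation of $K'$, with ring $O'$ and uniformizer $f'$. Put
\[
S'=\cA\otimes_CO',\qquad I=I'\cap(F\otimes_CO').
\]
The algebra $D=S'/(f')$ arises from $\cA/\mathfrak q\cA$ by a field extension, so it is flagged, and $H_D=H_A$. The module $I/If'$ embeds in a free $D$-module and has Hilbert series $H_{N'}$. It is thus normalized with $c=0$. Lemma \ref{lemhyp} and Proposition \ref{propflag} provide a nonzero map $I\to S'$ of degree zero.

Extend this map to $K$ and multiply it by a suitable power of $f$. We obtain a map $L\to S$ of degree zero which is nonzero modulo $f$. Its reduction $N'\to A$ extends to $N$ by Lemma \ref{lemdim}(d). The extension is injective, since $N$ is torsion-free of rank one. Its cokernel $T$ has $q_T=1-q_N$, so $\partial T\leq d-3$ by \eqref{eqmult}. Then $\Ext^1_A(T,N)=0$, so $T$ is a direct summand of $A$ and must vanish.
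\end{proof}

\section{The main theorem}
By Theorem \ref{thmlef} and Proposition \ref{propacc}, admissible modules over a complete intersection in an accessible algebra are free. What is left is to recognize ideals as admissible modules and to pass from graded ideals to arbitrary ones.

Call a graded $R$-bimodule $M$ \textit{divisorial} if it is finite and reflexive on both sides and left multiplication is an isomorphism $R\to\End(M_R)$. The last step of the following proof is a depth argument which goes back to Auslander and Goldman \cite{AG}.

\begin{lemma}\label{lemadm}
Let $R$ be Gorenstein and let $M$ be a divisorial bimodule. If $R$ is regular in codimension three, or if $M_R$ is projective in codimension three, then $M_R$ is admissible.
\end{lemma}
\begin{proof}
Only (A 3) needs a proof, and only in the first case. Let $r=\partial R$, and let $n$ be as in Definition \ref{defcodim}. For finite $X$ and $Y$, let $C^i(X,Y)$ be the $i$-th cohomology of the cone of
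\[
Y\otimes^{\mathbf L}_R\RHom_R(X,R)\longrightarrow\RHom_R(X,Y).
\]
It vanishes if $X$ or $Y$ is free. Passing to syzygies therefore gives $C^i(X,Y)\cong C^{i-a+b}(\Omega^aX,\Omega^bY)$. Choose $a$ larger than both $i$ and the injective dimension of $R$, and put $b=n+a-i$. Then $\Ext^{>0}_R(\Omega^aX,R)=0$, so the right hand side is $\Ext^n_R(\Omega^aX,\Omega^bY)$. Hence $\partial C^i(X,Y)\leq r-4$ for all $i$.

The $i$-th cohomology of $M\otimes_R^{\mathbf L}\RHom_R(M,R)$ is filtered by subquotients of the $\Tor^R_{q-i}(M,\Ext^q_R(M,R))$ with $q\geq i$. For $i\geq1$ it thus has $\partial\leq r-i-2$ by Lemma \ref{lemdim}. We conclude that $\partial\Ext^2_R(M,M)\leq r-4$, and that the finite left module $T=\Ext^1_R(M,M)$ has $\partial T\leq r-3$.

We claim that $T=0$. Let $F_\bullet$ be a finite type free resolution of $M_R$, and let $B^1\subseteq Z^1\subseteq\Hom_R(F_1,M)$ be the coboundaries and cocycles. There is an exact sequence of left modules
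\[
0\longrightarrow R\longrightarrow\Hom_R(F_0,M)\longrightarrow B^1\longrightarrow0.
\]
Its middle term is reflexive and $\Ext^2_{R^{\mathrm{op}}}(T,R)=0$. Therefore $\Ext^1_{R^{\mathrm{op}}}(T,B^1)=0$. So $T=Z^1/B^1$ is a direct summand of $Z^1$. It then embeds in the reflexive module $\Hom_R(F_1,M)$, which forces $T=0$.
\end{proof}

\begin{thm}\label{thmbim}
Let $R$ be a complete intersection in an accessible regular algebra, and let $M$ be a divisorial bimodule. Assume that $R$ is regular in codimension three or that $M_R$ is projective in codimension three. Then $M=xR=Rx$ is free on both sides on one homogeneous element $x$.

In particular, this holds if $\partial R\geq4$ and $\Ext^i_R(M,Y)$ is finite dimensional for all $i\geq1$ and all finite $Y$.
\end{thm}
\begin{proof}
By Lemma \ref{lemadm}, Theorem \ref{thmlef} and Proposition \ref{propacc}, $M_R$ is free on one homogeneous element $x$. The map $a\mapsto ax$ is the composite of the bijections $R\to\End(M_R)\to M$, the second of which is evaluation at $x$.
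\end{proof}

We recall some standard facts on a prime noetherian maximal order $R$; see \cite{MaRa} and \cite[Section 5.1]{MR}. A nonzero ideal $P$ satisfies $\End(P_R)=R$, and it is reflexive on one side if and only if it is reflexive on the other. Under the product $(IJ)^{\ast\ast}$, the reflexive fractional ideals form a free abelian group on the nonzero reflexive primes. These primes have height one.

\begin{thm}\label{thmmain}
Let $R$ be a complete intersection in an accessible regular algebra, and assume that $R$ is a prime maximal order. Then $R$ is factorial under either of the following conditions:
\begin{itemize}
\item[(1)] $R$ is regular in codimension three.
\item[(2)] Every graded reflexive ideal of $R$ is projective in codimension three.
\end{itemize}
\end{thm}
\begin{proof}
Nonzero graded reflexive ideals are divisorial, so they are generated by regular normal elements by Theorem \ref{thmbim}.

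Let $P$ be an arbitrary nonzero reflexive ideal. The homogeneous regular elements of $R$ form an Ore set, and the localization $Q$ has no proper nonzero graded ideals \cite{GS}. In the ideal $PQ=QP$, choose $w\neq0$ such that the difference between its highest and lowest degree is minimal. Together with zero, the leading terms of such elements are the homogeneous elements of a graded ideal. So we may assume that $w$ has leading term $1$. By minimality, $w$ commutes with all homogeneous elements, and division with remainder gives $PQ=wQ$.

Now $I=w^{-1}P$ is a reflexive fractional ideal contained in $Q$, with $IQ=QI=Q$. Thus both $I\cap R$ and $I^{-1}\cap R$ contain homogeneous regular elements. Each prime which occurs in the factorization of $I$ contains one of these two ideals. Its largest graded subideal is then a nonzero prime, so by the height condition the prime is graded. The first paragraph gives $I=xR=Rx$ for some $x$. Hence $P$ is generated by the normal element $wx$.
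\end{proof}

The cone $xy=zw$ shows that codimension three cannot be replaced by codimension two.

\section{The main theorem for algebras finite over their centers}
For an algebra which is finite over its center, the hypothesis can be checked by localization, as in Grothendieck's theorem. The conclusion then also says something about the center, which need not be a complete intersection or be regular in codimension three.

\begin{thm}\label{thmpi}
Let $R$ be a complete intersection in an accessible regular algebra. Assume that $R$ is a prime maximal order of PI degree $m$ which is finite over its center $Z$, and that $R_{\mathfrak p}$ has finite global dimension for every prime $\mathfrak p$ of $Z$ of height at most three. Then:
\begin{itemize}
\item[(1)] $R$ is a unique factorization ring in the sense of \cite{CJ}: every nonzero prime ideal contains a nonzero prime ideal generated by a normal element.
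\item[(2)] The divisor class group of $Z$ is annihilated by $m$.
\end{itemize}
\end{thm}
\begin{proof}
By the remark after Definition \ref{defcodim} and Theorem \ref{thmmain}, $R$ is factorial. A nonzero prime of $R$ contains a nonzero central element $z$. The ideal $zR$ is reflexive, so it is a product of primes generated by normal elements. The given prime contains one of these factors, which proves (1).

The ring $Z$ is a normal domain. Let $\mathfrak p$ be a prime of $Z$ of height one. Then $R_{\mathfrak p}$ is a maximal order over a discrete valuation ring, and $P=R\cap\operatorname{rad}R_{\mathfrak p}$ is a reflexive prime. Write $P=xR$, and choose $a\geq1$ with $x^aR_{\mathfrak p}=\mathfrak pR_{\mathfrak p}$. The reduced norm $\Nrd(x)$ has valuation $m/a$ at $\mathfrak p$. Since $\mathfrak p\subseteq xR$, it is a unit at every other prime of height one. So its divisor is $(m/a)\mathfrak p$, and (2) follows.
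\end{proof}

\end{document}
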